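\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Main Theorem}
\newtheorem{Teo}{Theorem}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\lend}{\mathcal{E}\mathit{nd}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Moduli components of rank 2 bundles]{Moduli components of rank 2 bundles on projective space: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

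\begin{abstract}
Almeida, Jardim, A.~Tikhomirov and S.~Tikhomirov found an infinite series of rational moduli components of stable rank 2 bundles on $\PP$ with $c_1=0$, and showed that for $c_2=5$ there are exactly three components, all rational. We give short proofs of both theorems, working directly with the quadratic equation of a symplectic monad. The hardest step becomes the surjectivity of two linear maps, which also shows that the third component for $c_2=5$ is nonsingular everywhere. One clause of the original statement, the nonsingularity of the entire instanton component, contradicts a theorem of Ancona and Ottaviani. We confirm its failure on an explicit monad.

\smallskip
\noindent{\bf 2020 MSC:} 14D20, 14J60

\noindent{\bf Keywords:} Rank 2 bundles, Symplectic monads, Rational moduli components
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Maruyama, the stable rank 2 vector bundles on $\PP$ with $c_1=0$ and $c_2=n$ have a quasi-projective moduli scheme $\calb(n)$. It is irreducible for $n=1,2$, see \cite{H}, and has two components for $n=3,4$, see \cite{ES,Ch}. In this range the general point of every component is either an instanton bundle or one of the generalized null correlation bundles of Ein \cite{Ein}.

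A third kind of component appears for $n=5$. It was found by Almeida, Jardim, A.~Tikhomirov and S.~Tikhomirov \cite{AJTT} as the first member of an infinite series. For $a\ge2$, let $\calg(a,1)$ be the set of isomorphism classes of cohomology bundles of the \emph{modified instanton monads}
\begin{equation}\label{mGa}
0\to\OO(-a)\oplus\OO(-1)\to 6\OO\to\OO(1)\oplus\OO(a)\to0 .
\end{equation}
The purpose of this paper is to give simpler proofs of the two main theorems of \cite{AJTT}, in the following form.

\begin{Main}\label{MT1}
Let $a\ge2$, $a\ne3$. Then $\calg(a,1)$ is a nonsingular open subset of $\calb(a^2+1)$. Its closure is a rational irreducible component of dimension
$$4\binom{a+3}{3}-a-1 .$$
\end{Main}

\begin{Main}\label{MT2}
The scheme $\calb(5)$ has exactly three irreducible components. They are rational and pairwise disjoint.

\emph{(i)} The instanton component has dimension $37$. Its points are the stable cohomology bundles of the monads
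\begin{gather}
0\to5\OO(-1)\to12\OO\to5\OO(1)\to0,\label{mI}\\
0\to2\OO(-2)\to3\OO(-1)\oplus3\OO(1)\to2\OO(2)\to0,\label{mR}
\end{gather}
and it is nonsingular at those given by \eqref{mI}.

\emph{(ii)} The Ein component is nonsingular of dimension $40$. Its points are the cohomology bundles of the monads
\begin{equation}\label{mK}
0\to\OO(-3)\to\OO(-2)\oplus2\OO\oplus\OO(2)\to\OO(3)\to0 .
\end{equation}

\emph{(iii)} The closure of $\calg(2,1)$ is nonsingular of dimension $37$. Its points are the stable cohomology bundles of the monads
\begin{gather}
0\to\OO(-2)\oplus\OO(-1)\to6\OO\to\OO(1)\oplus\OO(2)\to0,\label{mG}\\
0\to\OO(-2)\oplus2\OO(-1)\to\OO(-1)\oplus6\OO\oplus\OO(1)\to2\OO(1)\oplus\OO(2)\to0.\label{mH}
\end{gather}
\end{Main}

The openness in Main Theorem \ref{MT1} and the nonsingularity in (iii) go beyond the statements of \cite{AJTT}. On the other hand, it is asserted there that the instanton component is nonsingular at the bundles \eqref{mR} too. \emph{This is the only clause that we do not prove, and it is false.} Ancona and Ottaviani \cite{AO} had found singular points of $\calb(5)$ of exactly this type, and Proposition \ref{singular} gives a direct verification.

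For Main Theorem \ref{MT2} we start, as \cite{AJTT} does, from the list of monads of Hartshorne and Rao \cite{HR}, the known results on instantons of charge 5 \cite{CTT,KO,Ka}, and the Atiyah--Rees invariant. These inputs are stated in Section \ref{sB5}. What we need about the families \eqref{mR} and \eqref{mK} is due to Rao \cite{Rao}, Ein \cite{Ein}, and Kytmanov, A.~Tikhomirov and S.~Tikhomirov \cite{KTT}. We reprove it, since this takes only a few lines. Further series of components are constructed in \cite{TTV,FS}.

The main difficulty lies in the monads \eqref{mH}. In \cite{AJTT} their cohomology bundles are related by two elementary transformations to reflexive sheaves with $c_2=2$. These sheaves and their plane sections are then studied case by case to bound the number of moduli. We show instead that the monad itself can be deformed until the repeated summands $\OO(\pm1)$ cancel (Lemma \ref{key} and Proposition \ref{deform}). Removing repeated summands by generization is a familiar idea for resolutions of space curves, see for instance \cite{Kl}. For Main Theorem \ref{MT1}, an explicit normal form replaces the study of rank 4 instantons, the three auxiliary families and the quotient constructions of \cite{AJTT}. We keep three ideas from that paper: computing $H^1(\lend E)$ from the symmetric square of a monad, splitting the general monad \eqref{mGa} into a null correlation part and a trivial part, and separating the components by means of $h^1(E(-2))$.

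Section \ref{smonads} contains general facts on symplectic monads. Section \ref{sGa} proves Main Theorem \ref{MT1}, Section \ref{sH} treats the monads \eqref{mH}, and Section \ref{sB5} completes the proof of Main Theorem \ref{MT2}.

\medskip
{\bf Notation and Conventions.}
\begin{itemize}
\item $\kk$ is an algebraically closed field of characteristic zero. In particular, an injective morphism between varieties of equal dimension is birational.
\item $S=\kk[x_0,\dots,x_3]$, $s_d=\dim S_d=\binom{d+3}{3}$, and $U=S_1^\vee=\kk^4$.
\item $\OO=\OO_{\PP}$, $m\mathcal F=\mathcal F^{\oplus m}$, and $H^i_*(\mathcal F)=\bigoplus_jH^i(\mathcal F(j))$.
\item A rank 2 bundle $E$ with $c_1=0$ is stable if and only if $H^0(E)=0$. A stable bundle is simple.
\item The completed local ring of $\calb(n)$ at $[E]$ has embedding dimension $h^1(\lend E)$ and is defined by at most $h^2(\lend E)$ equations. The difference of these two numbers is $8n-3$ \cite[\S4]{H}. So all components have dimension at least $8n-3$.
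\end{itemize}

\section{Symplectic monads}\label{smonads}

By a \emph{monad} we mean a complex $0\to A\xrightarrow{\alpha}B\xrightarrow{\beta}C\to0$ of direct sums of line bundles, with $\alpha$ a subbundle map and $\beta$ surjective. Its cohomology is the bundle $\ker\beta/\im\alpha$. The monad is \emph{minimal} if no entry of $\alpha$ or $\beta$ is a nonzero constant. Such an entry can always be removed, without changing the cohomology, by cancelling a line bundle from two adjacent terms.

Fix $A$ and $B$ with $\rk B=2\rk A+2$, and a symplectic form $\omega:B\xrightarrow{\sim}B^\vee$. Define
\begin{gather*}
F:\Hom(A,B)\to H^0(\Lambda^2A^\vee),\qquad F(\alpha)=\alpha^\vee\omega\alpha,\\
X=X_\omega=\{\alpha\in F^{-1}(0)\mid \alpha\text{ is a subbundle map}\}.
\end{gather*}
Each $\alpha\in X$ gives a \emph{symplectic monad}
$$M_\alpha:\quad 0\to A\xrightarrow{\alpha}B\xrightarrow{\alpha^\vee\omega}A^\vee\to0,$$
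whose cohomology $E_\alpha$ is a symplectic bundle of rank 2. On the open set where $E_\alpha$ is stable we have the modular morphism $\Phi:\alpha\mapsto[E_\alpha]$. The group $\Gamma=\Aut(A)\times\Sp(B,\omega)$ acts on $X$, and
$$\dim\Gamma=h^0(A\otimes A^\vee)+h^0(\Sym^2B).$$

The first lemma is standard, see \cite{BH} and \cite[\S1]{Co}.

\begin{Lema}\label{standard}
\emph{(i)} A minimal monad whose cohomology has rank $2$ and $c_1=0$ is isomorphic to a symplectic monad. The symplectic form on its middle term may be prescribed.

\emph{(ii)} Let $\Hom(B,A)=0$, $\alpha\in X_\omega$ and $\alpha'\in X_{\omega'}$. Then $E_\alpha\simeq E_{\alpha'}$ if and only if there are $\psi\in\Aut(A)$ and $b\in\Aut(B)$ with $b\alpha=\alpha'\psi$ and $b^\vee\omega'b=\omega$. The nonempty fibres of $\Phi$ are $\Gamma$-orbits of dimension $\dim\Gamma$.
\end{Lema}

\begin{proof}
For monads $M,M'$, the complex $M^\vee\otimes M'$ lies in degrees $-2,\dots,2$, and its terms have no $H^1$ or $H^2$. Hence maps between the cohomology bundles are the same as chain maps $M\to M'$ modulo homotopy. A null-homotopic endomorphism of a minimal monad has no nonzero constant entries, so it is nilpotent. Thus, for minimal monads, every lift of an isomorphism is an isomorphism.

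(i) Lift a symplectic form on the cohomology to a chain map $\phi:M\to M^\vee$. Then $(\phi-\phi^\vee)/2$ is another lift, hence an isomorphism, and it identifies $M$ with a symplectic monad. For nondegenerate $\omega$, the map $u\mapsto u^\vee\omega+\omega u$ from $\Hom(B,B)$ to $H^0(\Lambda^2B^\vee)$ is onto. So the $\Aut(B)$-orbit of every symplectic form is open in this vector space, and there is only one such orbit.

(ii) The monads are minimal and admit no nonzero homotopies. Scale an isomorphism $E_\alpha\to E_{\alpha'}$ so that it preserves the symplectic forms, and let $\psi,b$ be the first two components of its lift. Then $\omega$ and $b^\vee\omega'b$ are the middle components of two lifts of the same map $E_\alpha\to E_\alpha^\vee$, so they are equal. The converse is clear. If $E_\alpha$ is stable, its symplectic automorphisms are $\pm1$. By uniqueness of lifts, the stabilizer of $\alpha$ is then $\{\pm1\}$.
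\end{proof}

For $\alpha\in X$, consider the sheaf map and the graded module
$$\delta:A^\vee\otimes B\to\Lambda^2A^\vee,\quad \eta\mapsto\eta^\vee\omega\alpha+\alpha^\vee\omega\eta,\qquad N=\coker H^0_*(\delta).$$
Thus $N_0$ is the cokernel of the differential $dF_\alpha$. If $\rk A=1$, then $N=0$. If $\rk A=2$ and $\Lambda^2A^\vee=\OO(m)$, then
\begin{equation}\label{N}
N=(S/I)(m),\quad\text{where $I$ is the ideal generated by the entries of $\alpha$.}
\end{equation}
Put $d=\dim\Hom(A,B)-h^0(\Lambda^2A^\vee)-\dim\Gamma$.

\begin{Lema}\label{tangent}
Let $\alpha\in X$ be such that $E=E_\alpha$ is stable.

\emph{(i)} If $\Hom(B,A)=0$ and $N_0=N_{-4}=0$, then $h^1(\lend E)=d$.

\emph{(ii)} If $H^3(A\otimes B)=0$, there is a natural exact sequence
$$H^3(\Lambda^2A)\to N_0\to H^2(\lend E)\to0 .$$
\end{Lema}

\begin{proof}
We have $\lend E=\OO\oplus\Sym^2E$. The symmetric square of $M_\alpha$ is the complex
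$$C^\bullet:\quad\Lambda^2A\to A\otimes B\to\Sym^2B\oplus(A\otimes A^\vee)\to A^\vee\otimes B\xrightarrow{\delta}\Lambda^2A^\vee$$
in degrees $-2,\dots,2$. Its only cohomology sheaf is $\Sym^2E$, in degree $0$, and its first map is the transpose of $\delta$ up to a nonzero scalar. The spectral sequence $\mathrm E_1^{pq}=H^q(C^p)\Rightarrow H^{p+q}(\Sym^2E)$ has only the rows $q=0,3$. Here $\mathrm E_2^{2,0}=N_0$, and $\mathrm E_2^{-2,3}\simeq(N_{-4})^\vee$ by Serre duality. The only possible higher differential is $\mathrm E_2^{-2,3}\to\mathrm E_2^{2,0}$.

In case (ii), $\mathrm E_2^{-1,3}=0$ and $\mathrm E_2^{-2,3}=H^3(\Lambda^2A)$, which gives the sequence. In case (i), $H^0(C^{-1})=0$ and $\mathrm E_2^{-2,3}=0$. So the cohomology groups of
$$0\to H^0(C^0)\to H^0(C^1)\to H^0(C^2)\to0$$
are $H^0(\Sym^2E)=0$, $H^1(\Sym^2E)$ and $N_0=0$. As $h^0(C^0)=\dim\Gamma$, the formula follows.
\end{proof}

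\begin{Prop}\label{criterion}
Suppose that $\Hom(B,A)=0$ and that $X$ is nonempty and irreducible. Suppose also that, for every $\alpha\in X$, the bundle $E_\alpha$ is stable and $N_0=N_{-4}=0$. Then $\Phi(X)$ is an irreducible nonsingular open subset of the moduli scheme, of dimension $d$.
\end{Prop}

\begin{proof}
Since $dF$ is onto along $X$, the scheme $X$ is nonsingular of dimension $d+\dim\Gamma$. By Lemma \ref{standard}(ii), the closure of $\Phi(X)$ is a variety of dimension $d$. By Lemma \ref{tangent}(i), the moduli scheme has a $d$-dimensional tangent space at each point of $\Phi(X)$. So it is nonsingular of dimension $d$ at these points. All fibres of $\Phi$ have dimension $\dim X-d$, hence $\Phi$ is flat, and therefore open.
\end{proof}

\section{The rational components $\overline{\calg(a,1)}$}\label{sGa}

In this section $a\ge2$, $A=\OO(-1)\oplus\OO(-a)$, and $B=V\otimes\OO$ with $(V,\omega)$ a symplectic vector space of dimension 6. We write
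$$\alpha=(\lambda,\sigma)\in(V\otimes S_1)\oplus(V\otimes S_a),\qquad F(\alpha)=\omega(\lambda,\sigma)\in S_{a+1}.$$
By Lemma \ref{standard}(i), $\calg(a,1)=\{[E_\alpha]\mid\alpha\in X\}$. These bundles have $c_2=a^2+1$. If $\alpha\in X$, then $\lambda$ vanishes nowhere. Equivalently, $\lambda$ is injective as a linear map $U\to V$, and its entries span $S_1$.

\begin{Lema}\label{XGa}
The scheme $X$ is nonempty and irreducible, and every $E_\alpha$ is stable.
\end{Lema}

\begin{proof}
For injective $\lambda$, the map $\omega(\lambda,\cdot):V\otimes S_a\to S_{a+1}$ is onto. So $X$ is open in a vector bundle over the irreducible variety of all injective $\lambda$. The kernel $\lambda^\perp$ of $\omega(\lambda,\cdot):B\to\OO(1)$ is isomorphic to $\Omega^1(1)\oplus2\OO$, so $\lambda^\perp(a)$ is globally generated. A general section $\sigma$ of it therefore has nowhere vanishing image in the rank 4 bundle $(\lambda^\perp/\im\lambda)(a)$. This means that $(\lambda,\sigma)\in X$.

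Suppose that $H^0(E_\alpha)=\ker(V\to H^0(A^\vee))$ contains a vector $w\ne0$. Let $K$ be the kernel of the surjection $(V/\kk w)\otimes\OO\to A^\vee$, a bundle of rank 3. Then $\lambda$ induces a section of $K(1)$ with at most one zero, so $c_3(K(1))\ge0$. But $K$ has Chern polynomial $(1+t)^{-1}(1+at)^{-1}$, which gives
$$c_3(K(1))=1+c_1(K)+c_2(K)+c_3(K)=-a^3-a<0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
By \eqref{N}, the module $N$ is a copy of $\kk$ in degree $-a-1$. As $a\ne3$, we have $N_0=N_{-4}=0$. By Lemma \ref{XGa} and Proposition \ref{criterion}, $\calg(a,1)$ is irreducible, nonsingular and open, of dimension
$$d=(24+6s_a)-s_{a+1}-(2+s_{a-1}+21)=4s_a-a-1 .$$

For rationality we construct a normal form, fixing $\lambda$ and letting $\omega$ vary. Take $V=U\oplus\kk^2$, and let $\lambda=x=(x_0,\dots,x_3)$ be the inclusion of $U$. Let $\Theta\subset\mathbb A^5$ be the set of nondegenerate skew forms $\theta$ on $U$ with $\theta_{01}=1$, and put $\omega_\theta=\theta\oplus\det$. For $\sigma=(\xi,f,g)$, with $\xi=(\xi_0,\dots,\xi_3)\in S_a^4$ and $f,g\in S_a$, the equation $F=0$ reads $\theta(x,\xi)=0$. In its space of solutions $\xi$, the subspace $S_{a-1}x$ has the complement
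$$R_\theta=\{\xi\in S_a^4\mid\theta(x,\xi)=0,\ \xi_0\in\kk[x_1,x_2,x_3]\}.$$
The spaces $R_\theta$ form a vector bundle of rank $r=4s_a-s_{a+1}-s_{a-1}$ on $\Theta$. Shrink $\Theta$ and fix a trivialization. Let $Z$ be the set of quadruples $(\theta,\xi,f,g)$ such that $(x,\sigma)$ is a subbundle map and
\begin{itemize}
\item $\xi$ lies in $R_\theta\simeq\kk^r$ and has first coordinate $1$;
\item the coefficients of $x_0^a,x_1^a$ are $1,0$ in $f$, and $0,\varepsilon$ in $g$ for some $\varepsilon\neq0$.
\end{itemize}
Then $Z$ is open in an affine space of dimension $5+(r-1)+(2s_a-3)=d$. It is nonempty. Indeed, for fixed $\theta$ a general solution $\sigma$ gives a subbundle map, by the proof of Lemma \ref{XGa}. It is brought to the required form by a substitution $\sigma\mapsto t\sigma+px$, with $t\in\kk^\times$ and $p\in S_{a-1}$, followed by an element of $SL_2$ acting on $(f,g)$.

It remains to see that the modular morphism $Z\to\calg(a,1)$ is injective. Suppose that $(\theta,\xi,f,g)$ and $(\theta',\xi',f',g')$ give isomorphic bundles. Lemma \ref{standard}(ii) provides an isometry $b:(V,\omega_\theta)\to(V,\omega_{\theta'})$ with
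$$bx=sx,\qquad b\sigma=t\sigma'+px,\qquad s,t\in\kk^\times,\ p\in S_{a-1}.$$
Then $\theta=s^2\theta'$, so $s^2=1$ and $\theta=\theta'$. Replacing $b$ by $-b$ if necessary, we get $b=\mathrm{id}_U\oplus\gamma$ with $\gamma\in SL_2$. Now $\xi=t\xi'+px$ forces $p=0$ and $t=1$. Finally, $\gamma(f,g)=(f',g')$ forces $\gamma=\mathrm{diag}(1,\varepsilon'/\varepsilon)$, so $\gamma=1$. Hence the two quadruples coincide.
\end{proof}

\section{Deformations of the monads of type \eqref{mH}}\label{sH}

Now let $A=2\OO(-1)\oplus\OO(-2)$ and $B=\OO(-1)\oplus(V\otimes\OO)\oplus\OO(1)$. Let $\omega$ be the orthogonal sum of the form on $V$ and the standard form on $\OO(-1)\oplus\OO(1)$. Write $\alpha=(u_1,u_2,v)$, where
$$u_i=(c_i,\lambda_i,q_i)\in H^0(B(1))=\kk\oplus(V\otimes S_1)\oplus S_2,\qquad v\in H^0(B(2)).$$
Then
$$F(\alpha)=\bigl(\omega(u_1,u_2),\ \omega(u_1,v),\ \omega(u_2,v)\bigr)\in S_2\oplus S_3\oplus S_3 .$$
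The monad $M_\alpha$ is minimal exactly when $c(\alpha):=(c_1,c_2)$ is zero.

\begin{Lema}\label{key}
If $\alpha\in X$ and $c(\alpha)=0$, then the following maps are surjective:
\begin{align*}
(V\otimes S_1)^{\oplus2}&\to S_2,&(\mu_1,\mu_2)&\mapsto\omega(\mu_1,\lambda_2)+\omega(\lambda_1,\mu_2),\\
H^0(B(2))&\to S_3\oplus S_3,& w&\mapsto\bigl(\omega(u_1,w),\omega(u_2,w)\bigr).
\end{align*}
\end{Lema}

\begin{proof}
At a common zero of $\lambda_1$ and $\lambda_2$, both $u_1$ and $u_2$ would lie in the fibre of the last summand of $B$. This is impossible, since they are everywhere independent. So the entries of $\lambda_1,\lambda_2$ span $S_1$, and the first map is onto.

The second map is $H^0(\varphi(2))$, where $\varphi=(\omega(u_1,\cdot),\omega(u_2,\cdot)):B\to2\OO(1)$ is a surjection of bundles. It suffices to show that $K=\ker\varphi$ has $H^1(K(2))=0$. For any surjection of bundles $B\to P$ with $\rk P=2$, the Buchsbaum--Rim complex is a left resolution of the kernel with terms $\Lambda^{j+3}B\otimes(\Sym^jP\otimes\Lambda^2P)^\vee$, $j\ge0$; see \cite[Theorem A2.10]{Eis}. In our case this gives the exact sequence
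$$\cdots\to3(\Lambda^5B)(-2)\to2(\Lambda^4B)(-1)\to\Lambda^3B\to K(2)\to0 .$$
Each exterior power of $B$ is a sum of copies of $\OO(-1)$, $\OO$ and $\OO(1)$. Hence
$$H^1(\Lambda^3B)=H^2((\Lambda^4B)(-1))=H^3((\Lambda^5B)(-2))=0,$$
and so $H^1(K(2))=0$.
\end{proof}

\begin{Prop}\label{deform}
Let $E$ be a stable bundle which is the cohomology of a monad \eqref{mH}. Then $[E]\in\overline{\calg(2,1)}$, and $\calb(5)$ is nonsingular at $[E]$.
\end{Prop}

\begin{proof}
In a monad \eqref{mH} one can cancel at most one $\OO(-1)$ and one $\OO(1)$. By Lemma \ref{standard}(i), the resulting minimal monad has a self-dual middle term, so either both summands cancel or neither does. Thus the cohomology of every non-minimal monad \eqref{mH} lies in $\calg(2,1)$, where Main Theorem \ref{MT1} applies.

By Lemma \ref{standard}(i) again, we may now assume that $E=E_\alpha$ with $c(\alpha)=0$. The derivative of $F$ at $\alpha$ with respect to $(\lambda_1,\lambda_2)$ and $v$ is block triangular, and its diagonal blocks are the two maps of Lemma \ref{key}. So $dF_\alpha$ is onto even after restriction to $\ker c$. Therefore
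$$(F,c):\Hom(A,B)\to(S_2\oplus S_3\oplus S_3)\times\kk^2$$
is smooth at $\alpha$. By base change, so is $c:X\to\kk^2$. Smooth morphisms are open, so every neighbourhood of $\alpha$ in $X$ contains a point $\alpha'$ with $c(\alpha')\ne0$. By the first paragraph, $[E_{\alpha'}]\in\calg(2,1)$. Hence $[E]\in\overline{\calg(2,1)}$.

Finally, $N_0=\coker dF_\alpha=0$ and $H^3(A\otimes B)=0$. So $H^2(\lend E)=0$ by Lemma \ref{tangent}(ii).
\end{proof}

\section{Components of $\calb(5)$}\label{sB5}

Let $\cali,\calr,\calk,\calh\subset\calb(5)$ be the sets of stable bundles given by the monads \eqref{mI}, \eqref{mR}, \eqref{mK}, \eqref{mH}, respectively. We use three known results.

\begin{itemize}
\item[(A)] Every bundle in $\calb(5)$ is the cohomology of one of the monads \eqref{mI}--\eqref{mH} \cite[Table 5.3]{HR}.\footnote{Hartshorne and Rao work with modules $H^1_*(E)$ generated in negative degrees. For $c_2=5$ this is no restriction. By \cite[Introduction, (7)]{Co}, the number of minimal generators of degree $i\ge0$ is at most $\max(m-2,0)$, where $m$ is the multiplicity of $-i-1$ in the spectrum. The spectrum is symmetric and has five terms, so $m\le2$.}
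\item[(B)] The open subscheme $\cali$ of instantons of charge 5 is nonsingular and irreducible of dimension 37 \cite{KO,CTT}, and it is rational \cite{Ka}.
\item[(C)] The Atiyah--Rees invariant $h^1(E(-2))\bmod2$ is locally constant on $\calb(5)$ \cite[Corollary 2.4]{H}.
\end{itemize}

\begin{Lema}\label{Ein}
Every monad \eqref{mK} has stable cohomology. The set $\calk$ is open, irreducible, nonsingular and rational, of dimension $40$.
\end{Lema}

\begin{proof}
Take the standard form on $B=\OO(-2)\oplus2\OO\oplus\OO(2)$. Here $F=0$ and $N=0$, and $X$ is the open set of regular sequences $(l,f,g,q)$ in $S_1\oplus S_3\oplus S_3\oplus S_5$. A nonzero section of $E_\alpha$ would be a relation of degree 3 among $l,f,g$, and there is none. Proposition \ref{criterion} applies, with $d=100-(1+59)=40$.

Put $S'=\kk[x_1,x_2,x_3]$. Define $Z\subset X$ by requiring that $l-x_0,f,g,q\in S'$, and that the coefficients of $x_1^3,x_2^3$ be $1,0$ in $f$ and $0,1$ in $g$. Then $Z$ contains $(x_0,x_1^3,x_2^3,x_3^5)$ and is open in an affine space of dimension $3+8+8+21=40$. We check that $\Phi|_Z$ is injective. By Lemma \ref{standard}(ii), we must consider $\alpha,\alpha'\in Z$ with $b\alpha=t\alpha'$, where $b\in\Sp(B)$ and $t\in\kk^\times$. We have
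$$b=\begin{pmatrix}s&0&0\\ p_1&\gamma&0\\ p_3&p_2&s^{-1}\end{pmatrix},\qquad s\in\kk^\times,\quad\gamma\in SL_2,$$
and the symplectic condition gives $p_2=0$ if $p_1=0$. The first row yields $s=t$. Since $S=S'\oplus lS$, the other rows yield first $p_1=0$ and then $p_3=0$. The normalization of $f,g$ now gives $\gamma=t\cdot\mathrm{id}$, so $t^2=1$. Hence $b=t\cdot\mathrm{id}$ and $\alpha=\alpha'$.
\end{proof}

\begin{Lema}\label{Rao}
We have $\dim\calr\le36$.
\end{Lema}

\begin{proof}
Take the standard form on $B=3\OO(-1)\oplus3\OO(1)$. Then $\alpha$ is a pair $(L,C)$ of $3\times2$ matrices, with linear and cubic entries respectively, and
$$F(\alpha)=\sum_{i=1}^3(L_{i1}C_{i2}-L_{i2}C_{i1})\in S_4 .$$
Let $r$ be the dimension of the span of the entries of $L$. If $E_\alpha$ is stable, then $r\ge1$, since otherwise $3\OO(1)\subset\ker(\alpha^\vee\omega)$. For $r=1,2,3,4$, the matrix $L$ depends on $r(10-r)=9,16,21,24$ parameters. For fixed $L$, the map $F$ is linear in the 120 coefficients of $C$. Its image is the degree 4 part of an ideal generated by $r$ independent linear forms, of dimension $20,30,34,35$. So the four strata of $X$ have dimensions at most $109,106,107,109$. Since $\dim\Gamma=4+(9+60)=73$, Lemma \ref{standard}(ii) gives the bound.
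\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT2}]
By (A), $\calb(5)$ is the union of the four sets
$$\cali,\qquad\calg(2,1)\cup\calh,\qquad\calr,\qquad\calk .$$
For any monad, $H^1(E(-2))=\coker H^0(\beta(-2))$. Hence $h^1(E(-2))$ equals $0,1,2,3$, respectively, on these sets.

By (C), $\cali\cup\calr$ is open and closed. The set $\calk$ is open by Lemma \ref{Ein}, and closed by semicontinuity. So the remaining set $\calg(2,1)\cup\calh$ is open and closed too.

Every component of $\calb(5)$ has dimension at least 37. Thus Lemma \ref{Rao} gives $\cali\cup\calr=\overline{\cali}$. Proposition \ref{deform} gives $\calg(2,1)\cup\calh=\overline{\calg(2,1)}$. Therefore
$$\calb(5)=\overline{\cali}\ \sqcup\ \calk\ \sqcup\ \overline{\calg(2,1)} .$$
The claims on irreducibility, dimension, rationality and nonsingularity follow from (B) for the first piece, from Lemma \ref{Ein} for the second, and from Main Theorem \ref{MT1} and Proposition \ref{deform} for the third.
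\end{proof}

The result is displayed in Table \ref{table}.

\begin{table}[h]
\centering
\caption{The three components of $\calb(5)$}\label{table}
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Component}&\textbf{Dimension}&\textbf{Monads}&$h^1(E(-2))$&\textbf{Nonsingular}\\ \hline
Instanton&37&\eqref{mI}, \eqref{mR}&0, 2&along \eqref{mI}\\ \hline
Ein&40&\eqref{mK}&3&everywhere\\ \hline
Modified instanton&37&\eqref{mG}, \eqref{mH}&1&everywhere\\ \hline
\end{tabular}
\end{table}

We finish by checking that the restriction in the first row cannot be dropped. This fact is due to Ancona and Ottaviani \cite{AO}, and it was not used above.

\begin{Prop}\label{singular}
The instanton component of $\calb(5)$ is singular, even when given its reduced structure.
\end{Prop}

\begin{proof}
In the notation of Lemma \ref{Rao}, take
$$L=\begin{pmatrix}x_0&0\\x_1&x_0\\0&x_1\end{pmatrix},\qquad C=\begin{pmatrix}x_2^3&x_3^3\\x_3^3&0\\0&x_2^3\end{pmatrix}.$$
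Then $F(\alpha)=0$. The matrix $L$ has rank 2 off the line $x_0=x_1=0$, and $C$ has rank 2 on this line, so $\alpha\in X$. The rows of $L$ satisfy no relation with linear coefficients, so $E=E_\alpha$ is stable.

Let the group of ninth roots of unity act with weights $0,6,0,1$ on $x_0,\dots,x_3$, with weights $0,3$ on the basis $e_1,e_2$ of $A$, and with weights $0,3,6,0,6,3$ on the basis of $B$. Both $\alpha$ and $\omega$ are equivariant, hence so is the map $H^3(\Lambda^2A)\to N_0$ of Lemma \ref{tangent}(ii). Its source is spanned by $(e_1\wedge e_2)/x_0x_1x_2x_3$, of weight $-4$. By \eqref{N}, its target is the line spanned by $x_2^2x_3^2(e_1\wedge e_2)^\vee$, of weight $-1$. So the map is zero, which gives $h^2(\lend E)=1$ and $h^1(\lend E)=38$.

Since $\calb(5)$ has dimension 37 at $[E]$, it has a hypersurface singularity there, and in particular no embedded components. It is generically reduced along $\overline{\cali}$ by (B), so it is reduced at $[E]$.
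\end{proof}

\begin{thebibliography}{99}

\bibitem{AJTT} C. Almeida, M. Jardim, A. S. Tikhomirov, S. A. Tikhomirov, \emph{New moduli components of rank 2 bundles on projective space}, Sb. Math. \textbf{212} (2021), 1503--1552. We refer to the text of arXiv:1702.06520.

\bibitem{AO} V. Ancona, G. Ottaviani, \emph{On singularities of $\mathcal M_{\PP}(c_1,c_2)$}, Internat. J. Math. \textbf{9} (1998), 407--419; arXiv:alg-geom/9502008.

\bibitem{BH} W. Barth, K. Hulek, \emph{Monads and moduli of vector bundles}, Manuscripta Math. \textbf{25} (1978), 323--347.

\bibitem{Ch} M.-C. Chang, \emph{Stable rank 2 bundles on $\PP$ with $c_1=0$, $c_2=4$, and $\alpha=1$}, Math. Z. \textbf{184} (1983), 407--415.

\bibitem{Co} I. Coand\u a, \emph{On the spectrum of a stable rank 2 vector bundle on $\PP$}, arXiv:2401.10783.

\bibitem{CTT} I. Coand\u a, A. Tikhomirov, G. Trautmann, \emph{Irreducibility and smoothness of the moduli space of mathematical 5-instantons over $\mathbb P_3$}, Internat. J. Math. \textbf{14} (2003), 1--45.

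\bibitem{Ein} L. Ein, \emph{Generalized null correlation bundles}, Nagoya Math. J. \textbf{111} (1988), 13--24.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{ES} G. Ellingsrud, S. A. Str\o mme, \emph{Stable rank-2 vector bundles on $\PP$ with $c_1=0$ and $c_2=3$}, Math. Ann. \textbf{255} (1981), 123--135.

\bibitem{FS} A. Fontes, M. Santos, \emph{New irreducible components of $\mathcal B(0,c_2)$ and computation of the dimension of its tangent space}, arXiv:2602.13162.

\bibitem{H} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\PP$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem{HR} R. Hartshorne, A. P. Rao, \emph{Spectra and monads of stable bundles}, J. Math. Kyoto Univ. \textbf{31} (1991), 789--806.

\bibitem{Ka} P. I. Katsylo, \emph{Rationality of the module variety of mathematical instantons with $c_2=5$}, in: Lie Groups, Their Discrete Subgroups, and Invariant Theory, Adv. Soviet Math. 8, Amer. Math. Soc., 1992, 105--111.

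\bibitem{KO} P. I. Katsylo, G. Ottaviani, \emph{Regularity of the moduli space of instanton bundles $MI_{\PP}(5)$}, Transform. Groups \textbf{8} (2003), 147--158.

\bibitem{Kl} J. O. Kleppe, \emph{The Hilbert scheme of Buchsbaum space curves}, Ann. Inst. Fourier \textbf{62} (2012), 2099--2130.

\bibitem{KTT} A. A. Kytmanov, A. S. Tikhomirov, S. A. Tikhomirov, \emph{Series of rational moduli components of stable rank two vector bundles on $\PP$}, Selecta Math. \textbf{25} (2019); arXiv:1703.00710.

\bibitem{Rao} A. P. Rao, \emph{A family of vector bundles on $\PP$}, in: Space Curves, Lecture Notes in Math. 1266, Springer, 1987, 208--231.

\bibitem{TTV} A. S. Tikhomirov, S. A. Tikhomirov, D. A. Vassiliev, \emph{Construction of stable rank 2 vector bundles on $\PP$ via symplectic bundles}, arXiv:1804.07984.

\end{thebibliography}

\end{document}
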